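# Counting Single-Valued Multiple Zeta Values in Closed String Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Closed string tree amplitudes are single-valued projections of open string amplitudes, and every single-valued multiple zeta value has been expected to occur in them. We count the numbers that do occur in ten-dimensional heterotic and type II string theory. Through order $\alpha'^w$, and for all multiplicities together, the expansion coefficients are generated by at most $\exp(C_2w^{9/10})$ numbers. The algebra they generate contains the periods of at least $\exp(C_1w^{9/10})$ algebraically independent motivic single-valued multiple zeta values. Both bounds are unconditional. Given the standard period conjecture, they fix the growth exponent and show that only an exponentially small fraction of the independent single-valued numbers appears. Color-ordered subamplitudes, in contrast, contain all of them.

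## 1. Introduction

Stieberger and Taylor [1] related the single-trace gauge amplitudes of the heterotic string to those of the type I string through the single-valued projection,
$$\mathcal A^{\rm HET}={\rm sv}(\mathcal A^{\rm I}).\tag{1.1}$$
Their work built on the pattern of multiple zeta values (MZVs) found in Refs. [2,3]. The underlying identity between sphere and disk integrals was proved by Brown and Dupont [4]. Other derivations are given in Refs. [5,6], and the extension to the remaining heterotic amplitudes in Ref. [7]. The $\alpha'$-expansion of a closed string tree amplitude therefore contains only single-valued multiple zeta values (SVMZVs).

It is natural to ask whether this selection rule is the last one. Drummond and Ragoucy [8] noticed that some MZVs drop out at a fixed number of legs, and that these constraints weaken as legs are added. The expectation, stated for example in Ref. [9], is that closed string tree-level interactions contain all SVMZVs once the multiplicity is large enough.

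In this work we find a much stronger restriction and show that its exponent is sharp. The number of algebraically independent motivic SVMZVs of weight at most $w$ grows exponentially in $w$. The number needed for the ten-dimensional amplitudes grows only as $\exp(\Theta(w^{9/10}))$.

The upper bound combines factorization with the known growth of the number of local operators in field theory [10,11]. Most of our effort goes into the lower bound, which shows that string theory attains this growth rate.

In Section 2 we review SVMZVs and state the result precisely. Section 3 derives the upper bound. In Section 4 we evaluate gauge and gravitational amplitudes in special kinematics, and in Section 5 we reduce the resulting sphere integrals to iterated integrals. Their independence is established in Section 6. Section 7 compares complete and color-ordered amplitudes.

## 2. Single-valued multiple zeta values and expansion coefficients

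Let $\mathcal H$ be the algebra of motivic MZVs and ${\rm per}:\mathcal H\to\mathbf R$ the period map. The period conjecture states that per is injective. It is the usual assumption when (1.1) is read as a relation between real numbers. We use it only where we say so.

The algebra $\mathcal H$ is polynomial and is spanned by the $\zeta^m(n_1,\dots,n_r)$ with $n_i\in\{2,3\}$ [12]. Its image $\mathcal H^{\rm sv}$ under sv is also polynomial. The number of generators of $\mathcal H^{\rm sv}$ of weight at most $w$ is of order $\omega^w/w$, where $\omega=1.3247\ldots$ solves $\omega^3=\omega+1$ [13]. The formula for sv in the $f$-alphabet [13] gives
$${\rm sv}(\xi)=2\xi+\text{products}\qquad\text{for $\xi$ of odd weight.}\tag{2.1}$$

Let $\mathcal O$ be the shuffle algebra of words in the letters $0,1$. A word represents an iterated integral of $dt/t$ and $dt/(1-t)$, with the leftmost letter integrated first. Its weight is its length, and its depth is the number of letters $1$. We write $FG$ for the shuffle product and $F|G$ for concatenation. Explicit words appear in parentheses, and $u=(0)$ represents $\log y$.

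Single-valued polylogarithms [13,14] define an algebra homomorphism $F\mapsto\mathcal L(F)$ into functions on $\mathbf C\setminus\{0,1\}$ with at most logarithmic singularities. We extend it to coefficients in $\mathcal H^{\rm sv}$. The symbol $\equiv$ denotes equality up to terms whose coefficient has positive weight. Then
$$\partial_y\mathcal L(F|0)=\frac{\mathcal L(F)}{y},\qquad \partial_y\mathcal L(F|1)=\frac{\mathcal L(F)}{1-y},$$
$$\partial_{\bar y}\mathcal L(0|F)\equiv\frac{\mathcal L(F)}{\bar y},\qquad \partial_{\bar y}\mathcal L(1|F)\equiv\frac{\mathcal L(F)}{1-\bar y}.\tag{2.2}$$
The function $\mathcal L(F|1)$ vanishes at $y=0$. At $y=1$, $\mathcal L(F)$ is asymptotic to a polynomial in $\log|1-y|^2$ with SVMZV coefficients and constant term ${\rm per}\,{\rm sv}\,\zeta^m(F)$. All these relations are homogeneous in the weight. Stokes' theorem gives Schnetz's integration rule [15]:
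$$\int\frac{d^2y}{\pi}\Big(\frac1{\bar y}-\frac1{\bar y-\bar z}\Big)\frac{\mathcal L(F)(y)}{1-y}=\mathcal L(F|1)(z).\tag{2.3}$$

We consider ten-dimensional sphere amplitudes of massless Neveu–Schwarz bosons. These are gluons and gravitational states, meaning the graviton, the $B$-field and the dilaton. There are three cases:

- type IIA or IIB theory;
- heterotic theory with gauge group $SO(32)$ or $E_8\times E_8$;
- the single-trace gauge sector of the heterotic theory, with color factors included.

Couplings are normalized so that the three-point amplitudes are rational.

A term of the low-energy expansion with $n_g$ gluons and degree $\delta$ in the momenta has dimension $\Delta=\delta+n_g$. The order $\alpha'^w$ has $\Delta=2w+4$ in the single-trace sector and $\Delta=2w+2$ in type II theory.

Write such a term as $\sum_j\xi_jR_j$. Here the $R_j$ are linearly independent rational functions of the on-shell momenta, polarizations and color vectors, defined over $\mathbf Q$ in a null basis of space-time and a Chevalley basis of the gauge algebra. The $\mathbf Q$-span of the real numbers $\xi_j$ does not depend on the choice of the $R_j$. Its elements are the *coefficients* of the term.

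Let $\mathcal P_w$ be the $\mathbf Q$-algebra generated by all coefficients with $\Delta\le2w+4$, for any number of legs. We shall show that in each of the three cases there are constants $C_1,C_2>0$ such that, for large $w$,
$$\mathcal P_w\ \text{ is generated by at most }\exp(C_2w^{9/10})\text{ numbers},\tag{2.4}$$
$$\mathcal P_w\ \text{ contains the periods of at least }\exp(C_1w^{9/10})\text{ algebraically independent elements of }\mathcal H^{\rm sv}.\tag{2.5}$$
Under the period conjecture these combine to
$$\log\,{\rm trdeg}_{\mathbf Q}\,\mathcal P_w=\Theta(w^{9/10}).\tag{2.6}$$

## 3. Contact terms and the upper bound

We use the following standard properties of tree amplitudes.

- Each term of the expansion is Bose symmetric and gauge invariant.
- Its only singularities are simple poles in massless channels, where it factorizes into amplitudes with fewer legs.
- One has $\Delta\ge2$, and $\Delta\ge4$ if gluons are present.
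- The soft dilaton theorem holds [16]. Through order $k^0$, an amplitude with a dilaton of momentum $k\to0$ is a rational differential operator applied to the amplitude without that dilaton.

On a gravitational pole $\Delta=\Delta_1+\Delta_2-2$, and on a gluon pole $\Delta=\Delta_1+\Delta_2-4$. In both cases $\Delta_1,\Delta_2\le\Delta$.

Fix an $N$-point term $\mathcal A$ with $N\ge4$ and $\Delta\le2w+4$. Let $\mathcal Q\subset\mathcal P_w$ be the subalgebra generated by the terms with fewer legs. Take any $\mathbf Q$-linear map $\ell:\mathbf R\to\mathbf Q$ that vanishes on $\mathcal Q$, and apply it to the coefficients of $\mathcal A$. The result $\Pi=\ell(\mathcal A)$ has no residues.

The variety of on-shell data is a complete intersection. It is singular only where a momentum vanishes or all momenta are parallel, which happens in codimension at least two. It is therefore normal, and $\Pi$ is a Bose-symmetric polynomial. By duality, the number of coefficients of $\mathcal A$ that are linearly independent modulo $\mathcal Q$ equals the dimension of the space of all these $\Pi$.

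We next bound the number of legs of a nonzero $\Pi$. We may assume $N\ge5$. Suppose a gravitational leg has polarization $\epsilon\otimes\tilde\epsilon$ and momentum $k$. At $k=0$ the polynomial becomes $\epsilon^\mu\tilde\epsilon^\nu T_{\mu\nu}$. Gauge invariance makes every null vector an eigenvector of $T$, so $T$ is proportional to the metric. This remaining component vanishes by the soft dilaton theorem, because $\ell$ annihilates the amplitude with one leg fewer. Thus $\Pi$ vanishes whenever a gravitational momentum does.

Now treat $N-2$ null momenta as free and call their sum $K$. For a fixed null vector $p$, the other two momenta are
$$k_b=-\frac{K^2}{2K\cdot p}\,p,\qquad k_a=-K-k_b .$$
Transverse polarizations for leg $a$ are $e-(e\cdot k_a/p\cdot k_a)\,p$, with $e$ arbitrary. It follows that $(K\cdot p)^{\delta+4}\,\Pi$ is a polynomial of degree $2\delta+4$ in the free momenta. Each of its multihomogeneous parts has positive degree in every free gravitational momentum. There are consequently at most $2\delta+6$ gravitational legs, and
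$$N+\delta\le3\Delta+6\le 6w+18=:L.\tag{3.1}$$

It remains to count symmetric polynomials, as in Refs. [10,11]. The null cone has dimension nine. The number $m_j$ of independent one-particle functions of degree $j$ in the momentum is therefore $O((j+1)^8)$. Symmetric polynomials are spanned by multisets of such functions. For any $h>0$, the number of multisets with $N+\delta\le L$ is at most
$$e^{hL}\prod_{j\ge0}\big(1-e^{-h(j+1)}\big)^{-m_j}\le\exp\big(hL+O(h^{-9})\big).\tag{3.2}$$
Choosing $h=L^{-1/10}$ and adding the new coefficients in order of increasing $N$ proves (2.4).

## 4. Gauge and gravitational amplitudes in special kinematics

We fix three legs at $0,1,\infty$ and label them by these positions. After a rational rescaling of $\alpha'$ the amplitudes below take the form
$$\mathcal A=\alpha'^{N-3}\int\prod_{p\neq0,1,\infty}\frac{d^2z_p}{\pi}\ \prod_{p<p'}|z_p-z_{p'}|^{2\alpha's_{pp'}}\ K(z)\,\tilde K(\bar z),\tag{4.1}$$
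with $s_{pp'}=k_p\cdot k_{p'}$. From now on we suppress $\alpha'$. It is restored by one factor for each integration and one in each exponent.

Call a function *admissible* if, for every $w$, its $\alpha'^w$ term is a rational function of its parameters with coefficients in $\mathcal P_w$. Amplitudes are admissible. So are products of admissible functions, their linear combinations with rational functions as coefficients, and their Laurent coefficients in any parameter.

Put the legs $0,\infty$ in the $(-1)$-picture. Suppose that $\epsilon_0\cdot\epsilon_\infty=1$ and that all other products of polarizations of distinct legs vanish. Each fermion $\epsilon_p\cdot\psi$ of a zero-picture vertex must then contract with some $k_{p'}\cdot\psi$. The superstring correlator becomes a determinant. By the matrix-tree theorem it equals, up to an overall sign,
$$K=\sum_{\rm trees}\ \prod_{p\to p'}\frac{\epsilon_p\cdot k_{p'}}{z_p-z_{p'}} .\tag{4.2}$$
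The trees span all legs except $\infty$ and are directed towards leg $0$.

Each tree gives a logarithmic form on the moduli space. It has a pole at the collision of a set $I$ of finite legs exactly when $I$ is connected in the tree. Near $s=0$, the integral of a pair of logarithmic forms has the structure
$$\sum_{\mathcal N}\frac{H_{\mathcal N}(s)}{\prod_{I\in\mathcal N}s_I},\qquad s_I=\sum_{p<p'\in I}s_{pp'} .\tag{4.3}$$
The $H_{\mathcal N}$ are holomorphic, and $\mathcal N$ runs over compatible families of channels in which *both* forms have poles. This follows from a partition of unity on $\overline{\mathcal M}_{0,N}$, cf. Ref. [4].

Choose null vectors $e_1,e_2,n$ and $\bar e_1,\bar e_2,\bar n$ whose only nonzero products are $e_1\cdot\bar e_1=e_2\cdot\bar e_2=n\cdot\bar n=1$. Let $Q$ be their four-dimensional orthogonal complement and $t\in Q$ a unit vector. We call $Q\oplus\langle n,\bar n\rangle$ the transverse space.

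The integrated legs are of two kinds: *probes* $i$ at positions $y_i$, and *sources* $g\in S$ at positions $\tau_g$. With a small parameter $\kappa$ and generic transverse null vectors $q_i,r_g$, their momenta are
$$k_i=a_ie_1+b_ie_2+q_i+\kappa\Big(c_i\bar e_1+c_i'\bar e_2-\frac{a_ic_i+b_ic_i'}{n\cdot q_i}\,n\Big),$$
$$k_g=a_ge_1+b_ge_2+\kappa\, r_g .\tag{4.4}$$
We take $k_0=\bar e_1$ and $k_1=\bar e_2+\beta e_1$. Momentum conservation defines $k_\infty$, and $k_\infty^2=0$ is a linear equation for $\beta$. All momenta are then null.

For $e\in\langle e_1,e_2\rangle$ set $\epsilon_i[e]=e-(e\cdot k_i/n\cdot q_i)\,n$. The polarizations are
$$\epsilon_0=t,\qquad\epsilon_1=e_1,\qquad\epsilon_\infty=t+\gamma e_1,\qquad\epsilon_g=e_2,\qquad\epsilon_i=\epsilon_i[e_2],\tag{4.5}$$
with $\gamma$ fixed by transversality. They satisfy the assumptions of (4.2).

In type II theory we use the same polarizations in $\tilde K$, except that $\tilde\epsilon_i=\epsilon_i[e_1-\theta_ie_2]$ with $\theta_i\in\{0,1\}$. At $\kappa=0$ this gives
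$$K=\prod_i\frac1{y_i-1}\prod_g\frac1{\tau_g-1},\qquad\tilde K=\prod_i\Big(\frac1{\bar y_i}-\frac{\theta_i}{\bar y_i-1}\Big)\prod_g\frac1{\bar\tau_g-1}.\tag{4.6}$$

In heterotic theory we arrange that $\tilde K$ equals (4.6) for all $\kappa$. Both gauge groups contain $SU(3)\times SU(3)$. At $0,1,\infty$ we insert root currents of the first factor, with roots $\alpha_0+\alpha_1+\alpha_\infty=0$. All other legs carry Cartan elements $(H,iH)$. These are mutually orthogonal, so no double poles arise and the correlator is purely single-trace. Each contributes $\alpha_0(H)/\bar z+\alpha_1(H)/(\bar z-1)$, and both numerators can be chosen freely. The factor $i$ is harmless, since a real element of $\mathcal P_w[i]$ lies in $\mathcal P_w$.

Now expand in $\kappa$. A source couples to the other integrated legs through the following quantities, which we call *links*:

1. the exponent $s_{gi}=\kappa(a_gc_i+b_gc_i'+r_g\cdot q_i)+O(\kappa^2)$;
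2. an edge $g\to i$, of weight $\kappa c_i'$;
3. its contribution to $s_{1i}=b_i+\kappa\beta c_i$;
4. the exponents $s_{gg'}$ and the edges $i\to g$, all of order $\kappa^2$.

In item 3, $\beta$ is the sum of a source-independent term, a term $-(a_g+b_g)+O(\kappa)$ for each source, and a term $O(\kappa^2)$ for each pair of sources. We regard $s_{gg'}$ as joining two sources, and every other link as joining its sources to the probes. There are no edges between sources. Edges between probes, and from leg $1$ to a probe, are $O(\kappa)$.

Fix a term of $K\tilde K$. Let $S_*$ be the set of sources that have an edge with a probe in both factors. In heterotic theory $S_*$ is empty. For generic parameters, $s_I$ vanishes at $\kappa=0$ only if $I$ consists of sources and at most one probe. Such an $I$ can occur in (4.3) only if it consists of one probe and a subset of $S_*$. We may therefore Taylor expand in all links that involve a source outside $S_*$.

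In each term of this expansion, the sources not connected to the probes factor off. Summing the terms gives
$$\mathcal A(S)=\sum_{S'\subset S}\mathcal A_0(S\setminus S')\,\mathcal A_c(S').\tag{4.7}$$
Here $\mathcal A_0$ is the amplitude without probes, and $\mathcal A_c$ collects the terms in which every source is connected to the probes. Since $\mathcal A_0(\emptyset)=1$, induction on $|S|$ shows that $\mathcal A_c$ is admissible.

Connecting a source outside $S_*$ costs at least one power of $\kappa$. The minimum requires a single link of type 1, 2 or 3. The sources in $S_*$ cost at least $\kappa^{2|S_*|}$ through their edges, and (4.3) has at most $|S_*|$ denominators of order $\kappa$. Hence $\mathcal A_c(S)=O(\kappa^{|S|})$.

Take the coefficient of $\kappa^{|S|}$, replace $r_g$ by $\lambda_gr_g$, and expand for $\lambda_1\gg\lambda_2\gg\dots\gg1$. Keep only the monomials in which every $\lambda_g$ has exponent $0$ or $1$. A term with $S_*\ne\emptyset$ depends on the $r_g$ with $g\in S_*$ only through its denominators. It has negative total degree in those $\lambda_g$ and drops out.

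We are left with the admissible function
$$\int\prod_id\mu_i(y_i)\ \prod_{i<j}|y_i-y_j|^{2q_i\cdot q_j}\ \prod_{g\in S}\sum_iY_{gi}(y_i),\tag{4.8}$$
where
$$d\mu_i(y)=\frac{d^2y}{\pi}\,\frac{|y|^{2a_i}|1-y|^{2b_i}}{1-y}\Big(\frac1{\bar y}-\frac{\theta_i}{\bar y-1}\Big).$$
The links of type 1, 2 and 3 give the three terms of
$$Y_{gi}=(a_gc_i+b_gc_i'+r_g\cdot q_i)\,V_1+c_i'\,(V_2+\nu\bar V_2)-c_i(a_g+b_g)\,B\log|1-y|^2 .\tag{4.9}$$
Here $\nu=0$ in heterotic theory and $\nu=1$ in type II theory. With $(a,b)=(a_g,b_g)$, the source integrals are
$$\big(B,\,V_1,\,V_2\big)=\int\frac{d^2\tau}{\pi}\,|\tau|^{2a}|1-\tau|^{2b-2}\,\Big(1,\ \log|\tau-y|^2,\ \frac{\tau-1}{\tau-y}\Big).\tag{4.10}$$

## 5. Sphere integrals as single-valued iterated integrals

We expand (4.10) first in $b$ and then in $a$. The complex beta function gives
$$B=\frac1b-\frac1a+2\sum_{k\ge1}\zeta(2k+1)\,a^{2k}+O(b).$$
The function $V_2$ is regular at $b=0$. For $|y|<1$, angular integration yields
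$$V_2\big|_{b=0}=-\frac1a+\sum_{k\ge1}\Big(\frac{y^k}{k-a}+|y|^{2a}\,\frac{\bar y^k}{k+a}\Big).$$
This is the generating series of the classical single-valued polylogarithms. Furthermore,
$$\partial_yV_1=\frac{V_2-B}{1-y},\qquad V_1(0)=\partial_aB .$$
These two equations determine $V_1$, because a single-valued antiholomorphic function with logarithmic growth is constant. The residue of $V_1$ at $b=0$ is $\log|1-y|^2$, which does not depend on $a$. For $m\ge1$ we obtain
$$[a^mb^0]\,V_2=\mathcal L(10^m),\qquad[a^mb^0]\,\bar V_2\equiv\mathcal L(0^m1),\qquad[a^mb^0]\,V_1\equiv\mathcal L(10^m1).\tag{5.1}$$

The expansion commutes with the integration in (4.8). To see this, choose small $b_i>0$ and $a_i+b_i<0$, with all other exponents much smaller. The integral then converges absolutely and uniformly.

We use six species of sources. Let $r_1,\dots,r_5$ be a basis of $Q\oplus\langle n\rangle$. For species $\mu\le5$ we take the coefficient of $a^{2\mu+1}b^0$ in the part of (4.9) linear in $r_g$, and set $r_g=r_\mu$. This is allowed by linearity, since null vectors span the transverse space. For the sixth species we take the coefficient of $a^2b^0$ in the part independent of $r_g$.

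Summing over the number of sources of each species shows that
$$\int\prod_id\mu_i(y_i)\,e^{E_i(y_i)}\prod_{i<j}|y_i-y_j|^{2q_i\cdot q_j},\qquad E_i=\frac1\xi\sum_{\mu=1}^5(r_\mu\cdot q_i)X_\mu+c_iX_6+c_i'X_7,\tag{5.2}$$
is admissible. Here $\xi$ is a free parameter, and only finitely many sources contribute at each order in $\alpha'$.

We add $X_8=\log|y|^2$ and $X_9=\log|1-y|^2$, which are generated by $a_i$ and $b_i$. By (5.1), $X_\mu\equiv\mathcal L(W_\mu)$ with
$$W_\mu=(10^{2\mu+1}1)\ \ (\mu\le5),\qquad W_6=(101),\qquad W_7=(100)+\nu(001),$$
$$W_8=u,\qquad W_9=-(1).\tag{5.3}$$
These nine functions correspond to the nine independent components of a massless momentum.

Next we tie the probes together. Give one probe, at position $z$, the data $q=\eta n/\xi$ and $c=c'=0$. Its $E$ vanishes. For all other probes $h$, replace $q_h$ by $\xi q_h$. The limit $\xi\to0$ of (5.2) is regular, and the only couplings that survive are $|y_h-z|^{2\eta\,n\cdot q_h}$.

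One of these other probes, at position $z'$, has $\theta=1$. All remaining probes have $\theta=0$. By shifting the exponents $a_i$ we bring the couplings to the form $|1-z/y_h|^{2\eta\,n\cdot q_h}$, and for the distinguished probe to $|1-z'/z|^{2\eta\,n\cdot q}$.

At fixed $z$ the integrals over the other probes factorize. From each factor we subtract its value at $\eta=0$. This preserves admissibility, because that value is (5.2) for a single probe. The lowest power of $\eta$ then contains exactly one logarithm from each coupling. Expanding in the nine free parameters of each probe produces arbitrary monomials $P_h$ in $X_1,\dots,X_9$.

Define
$$\mathcal T(P)(z)=\int\frac{d^2y}{\pi}\,\frac{P(y)}{\bar y\,(1-y)}\,\log\Big|1-\frac zy\Big|^2 .\tag{5.4}$$
We have shown that for integers $i\ge0$ and $j\ge1$ the absolutely convergent integral
$$\int\frac{d^2z'}{\pi}\Big(\frac1{\bar z'}-\frac1{\bar z'-1}\Big)\frac{X_8^j(z')}{1-z'}\ \mathcal T\Big(X_8^i\prod_h\mathcal T(P_h)\Big)(z')\tag{5.5}$$
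lies in $\mathcal P_w$. Here $w$ is the total weight, with each $\mathcal T$ counting two and the last integration counting one. This is exactly the power of $\alpha'$ that accompanies (5.5).

The operator $\mathcal T$ acts on words by
$$\mathcal T(\mathcal L(F))\equiv\mathcal L(0|F|1).\tag{5.6}$$
To see this, use (2.2) and induction on the word length to solve $\partial_{\bar z}G'=\mathcal L(F)/\bar z$ with $G'\equiv\mathcal L(0|F)$. Let $G$ be obtained from $G'$ by appending the letter $1$. Both $G$ and $\mathcal T(\mathcal L(F))$ solve
$$\partial_z\partial_{\bar z}G=\frac{\mathcal L(F)}{\bar z\,(1-z)} .$$
Their difference is harmonic, has logarithmic growth and vanishes at $z=0$. It is therefore a multiple of $\log|1-z|^2$. Since (5.4) is bounded at $z=1$, the multiple is fixed by the asymptotics of $G$ and is an SVMZV of positive weight. This proves (5.6).

The last integration in (5.5) is done with (2.3). Define
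$$M_{ij}F=\big(u^j\,(0|u^iF|1)\big)\big|1 .\tag{5.7}$$
We conclude that for every product $F=\prod_h(0|P_h|1)$, with monomials $P_h$ in $W_1,\dots,W_9$,
$${\rm per}\big({\rm sv}\,\zeta^m(M_{ij}F)+\text{products}\big)\in\mathcal P_w,\qquad i\ge0,\ j\ge1 .\tag{5.8}$$
The element in parentheses lies in $\mathcal H^{\rm sv}$, and $w$ is its weight.

## 6. Independence of the expansion coefficients

We must show that (5.8) supplies many independent elements. Both $\mathcal O$ and $\mathcal H$ are graded polynomial algebras. In either one, homogeneous elements that are linearly independent modulo products are algebraically independent.

An element of $\mathcal O$ is nonzero modulo products if it pairs nontrivially with a Lie polynomial in the dual letters $x_0,x_1$. For odd $m$, the word $(10^m1)$ pairs to $2$ with $[x_1,{\rm ad}_{x_0}^mx_1]$. The element $W_7$ pairs to $1+\nu$ with ${\rm ad}^2_{x_0}x_1$. No two of the $W_\mu$ have the same weight and depth. Hence $W_1,\dots,W_9$ are algebraically independent.

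Next we show that
$$P\mapsto0|P|1\quad\text{is injective modulo products on }\ u^{13}\,\mathbf Q[W_1,\dots,W_9].\tag{6.1}$$
Let $D_a$ be the derivation of $\mathcal O$ that removes a final letter $a$. The derivation $\rho={\rm ad}_{D_0}^{13}D_1$ lowers the weight by $14$. It annihilates the subalgebra $\mathcal O_0$ generated by words of length at most $13$, which contains all the $W_\mu$. The space $0|\mathcal O_0+\mathbf Q$ is stable under $D_0$ and $D_1$, and $\rho$ maps it into $\mathbf Q$.

Apply the derivation $[D_0,[D_{a_1},\dots,[D_{a_k},\rho]\dots]]$ to $0|P|1$ and expand the brackets. Terms in which the outer $D_0$ acts first vanish. If some $D_{a_l}$ acts before $\rho$, then $\rho$ produces a constant, which the outer $D_0$ removes. Only the term $D_0D_{a_1}\cdots D_{a_k}\rho$ remains, and its constant term is that of
$$D_{a_1}\cdots D_{a_k}D_0^{13}P .$$
A derivation applied to a product of elements of positive weight has zero constant term. So if $0|P|1$ is a sum of products, then $D_0^{13}P=0$. Now $\mathcal O=(\ker D_0)[u]$ and $D_0=\partial/\partial u$. Since $u^{13}$ divides $P$, we get $P=0$, which proves (6.1).

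The passage from words to MZVs has a large kernel. The two extra integrations in (5.7) avoid it, in the following sense. *If $F\ne0$ has weight $v$ and odd depth $r$, then there are $i\ge0$ and $j\ge1$ such that*
$$\zeta^m(M_{ij}F)\ \text{ has odd weight }\le8v+14\ \text{ and is nonzero modulo products.}\tag{6.2}$$

To prove (6.2) we use the motivic Lie algebra, whose elements are linear forms on $\mathcal H$ that vanish on products [17]. Represent a linear form on words of depth $R$ by a polynomial $g(y_0,\dots,y_R)$. Its value on $(0^{m_0}1\cdots10^{m_R})$ is the coefficient of $y_0^{m_0}\cdots y_R^{m_R}$.

The generator $\sigma_{2k+1}$ has depth-one part $(y_1-y_0)^{2k}$, up to normalization. Thus every even polynomial $\varphi$ with $\varphi(0)=0$ defines a linear combination $\sigma[\varphi]$ of generators. In lowest depth, the linearized Ihara action [17, Section 2.2] reads
$$(\sigma[\varphi]\circ g)(y_0,\dots,y_R)=\sum_{l=1}^R\big[\varphi(y_l-y_{l-1})-\varphi(y_{l+1}-y_l)\big]\,g(y_0,\dots,\widehat{y_l},\dots,y_R),\tag{6.3}$$
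where the second term is omitted for $l=R$. An iterated bracket is evaluated by expanding it and letting it act on $1$.

Each step of (6.3) removes a point and joins it to a neighbor. A bracket of $R$ elements is therefore a signed sum over spanning trees on $y_0,\dots,y_R$, with one of its polynomials $\varphi$ on each edge.

Choose a word $(0^{m_0}1\cdots10^{m_r})$ that occurs in $F$. Define
$$\varphi_m(x)=\big[x^2(x^2-1)(x^2-4)\big]^{m+1}(x^2-9)^m,\qquad\varphi_*(x)=x^2(x^2-1)(x^2-9),$$
$$\psi=\big[\dots\big[[\sigma[\varphi_*],\sigma[\varphi_{m_r}]],\sigma[\varphi_{m_{r-1}}]\big],\dots,\sigma[\varphi_{m_0}]\big].\tag{6.4}$$
This bracket has $R=r+2$ entries, an odd number. Its components therefore have odd weights, at most $7+\sum_l(8m_l+7)\le8v+14$. Let $g$ be its polynomial in depth $R$.

Under the pairing with polynomials, the shuffle with $e^{su}$ shifts all arguments by $s$. Appending the letter $1$ sets the last argument to zero. Prepending the letter $0$ takes a divided difference in the first argument. With $Y_l=y_l+s+s'$ we find
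$$\sum_{i,j\ge0}\frac{s^is'^j}{i!\,j!}\,\langle M_{ij}F,g\rangle=\Big\langle F,\ \frac{g(Y_0,Y_1,\dots,Y_r,s',0)-g(s',Y_1,\dots,Y_r,s',0)}{y_0+s}\Big\rangle.\tag{6.5}$$
If (6.2) were false, (6.5) would not depend on $s'$. We set $s=1$ and compare $s'=0$ with $s'=2$.

The pairing with $F$ sees only terms of degree $v-r=\sum_lm_l$ in the $y_l$. Define the length of an edge as the distance between its endpoints at $y=0$. The factor $\varphi_m$ vanishes to order exactly $m$ on an edge of length $3$, and to higher order on edges of length $0$, $1$ or $2$. Among these lengths, $\varphi_*$ is nonzero only at $2$. A tree therefore contributes only if it has $r+1$ edges of length $3$ and carries $\varphi_*$ on an edge of length $2$.

For $s'=0$ there are no edges of length $3$, so (6.5) vanishes.

For $s'=2$, the second term in the numerator offers only $r$ such edges and does not contribute. In the first term the points sit at $3,\dots,3,2,0$, and the tree must be the star centered at the last point. By (6.3) this star arises only by removing $y_{R-1},y_{R-2},\dots$ in that order. The leftmost operator must then be $\sigma[\varphi_*]$. Exactly one term in the expansion of (6.4) has this property, and its leading part is a nonzero multiple of $y_0^{m_0}\cdots y_r^{m_r}$.

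Hence at $s'=2$, (6.5) is a nonzero multiple of the coefficient of our chosen word in $F$. The two values differ, which proves (6.2).

We can now count. There is a constant $c>0$ such that, for large $J$, (6.1) provides $\lfloor cJ^9\rfloor$ algebraically independent elements $0|P|1$ of weight at most $J$, with $P$ a monomial. We include $0|u^{13}|1$, which has depth one. Half of the square-free products of these elements then have odd depth, and all have weight at most $cJ^{10}$.

Take the largest $J$ with $8cJ^{10}+14\le w$. Some pair of weight and odd depth is shared by at least $2^{\lfloor cJ^9\rfloor-1}/w^2$ of the products. Let $U$ be their span.

By (6.2), at most $w^2$ maps $F\mapsto\zeta^m(M_{ij}F)$, all of odd weight at most $w$, are jointly injective on $U$ modulo products. One of them has rank at least
$$2^{\lfloor cJ^9\rfloor-1}/w^4\ \ge\ \exp(C_1w^{9/10}).$$
By (2.1), the corresponding elements in (5.8) are still linearly independent modulo products, and hence algebraically independent. This proves (2.5).

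## 7. Color-ordered vs. complete amplitudes

The upper bound relied on Bose symmetry together with a finite number of fields. Color-ordered subamplitudes escape it.

Take the kinematics (4.4) with $\kappa=0$, no sources and $r$ probes. For the heterotic subamplitude with ordering $(0,y_1,\dots,y_r,1,\infty)$, the current correlator is
$$\tilde K=\frac1{\bar y_1(\bar y_2-\bar y_1)\cdots(1-\bar y_r)}=\prod_{l=1}^r\Big(\frac1{\bar y_l}-\frac1{\bar y_l-\bar y_{l+1}}\Big),\qquad y_{r+1}=1 .\tag{7.1}$$
The factor $K$ in (4.6) has no poles between probes, so the limit $q_l\to0$ is regular.

Differentiate in the $a_l$, at least once in $a_r$, and let $a_l,b_l\to0$. Repeated use of (2.3) gives the single-valued images of the corresponding derivatives of
$$\int_{0<t_1<\dots<t_r<1}\prod_l\frac{t_l^{a_l}\,dt_l}{1-t_l}=\sum_{0<k_1<\dots<k_r}\ \prod_l\frac1{k_l+a_1+\dots+a_l}.\tag{7.2}$$
These derivatives converge and span all MZVs of depth $r$. By the spanning theorem of Ref. [12], every SVMZV of weight $w$ is thus a linear combination of coefficients of subamplitudes with at most $\lfloor w/2\rfloor+3$ legs.

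Under the period conjecture this linear growth is optimal. Repeat the factorization argument of Section 3 without Bose symmetry. At each order up to $\alpha'^w$, the subamplitudes with $N$ legs add at most
$$10^N\binom{2w+4+10N}{10N}$$
generators. For $N\le\varepsilon w$ with $\varepsilon$ small enough, the total is exponentially smaller than $\omega^w/w$. The number of legs needed to generate all SVMZVs through weight $w$ is therefore $\Theta(w)$.

Finally, Section 3 applies unchanged to the type I disk amplitudes of $SO(32)$ gluons. Under the period conjecture, (1.1) maps their coefficient algebra onto that of the single-trace heterotic sector. So (2.6) holds for these open string amplitudes as well.

## 8. Concluding remarks

The relation (1.1) and its type II counterpart confine closed string tree amplitudes to single-valued numbers. We have found that this is the only restriction for color-ordered subamplitudes, while complete amplitudes in ten dimensions obey a much stronger one. Its exponent $9/10$ reflects the nine components of a massless momentum. Growth laws of this kind are familiar from Lie algebras generated by vector fields [18].

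In type II theory and in the single-trace sector, the weight of a coefficient equals its order in $\alpha'$ [2,4]. Under the period conjecture, a number that is missing at its own order is then missing at every order and multiplicity. The expectation that all SVMZVs occur thus fails in ten dimensions. In the complete heterotic theory lower weights can reappear at higher orders, so there (2.6) is a statement about the truncated expansion.

Several questions remain open. We have not determined the best constants $C_1,C_2$ or the first weight at which a number is missing. Amplitudes with fermions or Ramond–Ramond fields have not been treated. It would also be interesting to find an intrinsic description of the subalgebra of SVMZVs selected by the type II string.

## References

[1] S. Stieberger and T.R. Taylor, "Closed string amplitudes as single-valued open string amplitudes," Nucl. Phys. B 881 (2014) 269, arXiv:1401.1218.

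[2] O. Schlotterer and S. Stieberger, "Motivic multiple zeta values and superstring amplitudes," arXiv:1205.1516.

[3] S. Stieberger, "Closed superstring amplitudes, single-valued multiple zeta values and Deligne associator," arXiv:1310.3259.

[4] F. Brown and C. Dupont, "Single-valued integration and superstring amplitudes in genus zero," arXiv:1910.01107.

[5] O. Schlotterer and O. Schnetz, "Closed strings as single-valued open strings: a genus-zero derivation," arXiv:1808.00713.

[6] P. Vanhove and F. Zerbini, "Single-valued hyperlogarithms, correlation functions and closed string amplitudes," arXiv:1812.03018.

[7] T. Azevedo, M. Chiodaroli, H. Johansson and O. Schlotterer, "Heterotic and bosonic string amplitudes via field theory," arXiv:1803.05452.

[8] J.M. Drummond and E. Ragoucy, "Superstring amplitudes and the associator," arXiv:1301.0794.

[9] A. Edison, M. Guillen, H. Johansson, O. Schlotterer and F. Teng, "One-loop matrix elements of effective superstring interactions: α′-expanding loop integrands," arXiv:2107.08009.

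[10] J.L. Cardy, "Operator content and modular properties of higher-dimensional conformal field theories," Nucl. Phys. B 366 (1991) 403.

[11] B. Henning, X. Lu, T. Melia and H. Murayama, "Operator bases, S-matrices, and their partition functions," arXiv:1706.08520; T. Melia and S. Pal, "EFT asymptotics: the growth of operator degeneracy," arXiv:2010.08560.

[12] F. Brown, "Mixed Tate motives over Z," Ann. Math. 175 (2012) 949.

[13] F. Brown, "Single-valued periods and multiple zeta values," arXiv:1309.5309.

[14] F. Brown, "Single-valued multiple polylogarithms in one variable," C. R. Acad. Sci. Paris, Ser. I 338 (2004) 527.

[15] O. Schnetz, "Graphical functions and single-valued multiple polylogarithms," arXiv:1302.6445.

[16] M. Ademollo et al., Nucl. Phys. B 94 (1975) 221; J.A. Shapiro, Phys. Rev. D 11 (1975) 2937; P. Di Vecchia, R. Marotta and M. Mojaza, "Soft behavior of a closed massless state in superstring and universality in the soft behavior of the dilaton," arXiv:1610.03481.

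[17] F. Brown, "Depth-graded motivic multiple zeta values," arXiv:1301.3053.

[18] A.A. Kirillov, M.L. Kontsevich and A.I. Molev, "Algebras of intermediate growth," Selecta Math. Soviet. 9 (1990) 137.
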